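\documentclass[aps,pra,onecolumn,notitlepage,amsmath,amssymb]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eff}{\mathrm{eff}}
\begin{document}

\title{Conditions for Bose-Fermi transmutation in a one-dimensional harmonic trap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using strong-coupling estimates that are uniform in the lattice size, we study when scalar soft-core bosons and spin one-half fermions in a trapped Bose-Fermi-Hubbard chain exchange their density profiles. This transmutation was observed numerically by Nisperuza, Rubio and Avella. We prove that in a harmonic trap it is exact only if both intraspecies repulsions are infinite, apart from isolated trap amplitudes. At large finite repulsion $U$ the mismatch is in general of order $1/U$, and a single ratio of the interactions removes this term. At any positive temperature, the exchanged profiles agree at every site up to $O(U^{-2})$, for all traps, fillings, sizes and values of $U_{BF}$, if and only if $U_{FF}=U_{BB}/4$. In the ground state the ratio must instead be $U_{FF}=U_{BB}\ln2$. We prove that this ratio is sufficient in a large trap when one cloud lies inside the Mott plateau of the other, for any $U_{BF}$, and at all fillings when $U_{BF}$ tends to zero.
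\end{abstract}

\maketitle

\section{INTRODUCTION}

Laser cooling and optical lattices make it possible to hold bosonic and fermionic isotopes of one element in the same potential, and several Mott phases of such mixtures have been seen with ytterbium \cite{Sugawa}. With tight transverse confinement, cold gases also reach the strongly repulsive one-dimensional regime \cite{Paredes,Kinoshita}.

On the theoretical side, these mixtures have been studied with the Bose-Fermi-Hubbard model \cite{Albus}, with the Bethe ansatz \cite{Imambekov} and, for fermions with spin, with the density matrix renormalization group (DMRG) \cite{Avella}. A trap makes the system inhomogeneous, so the natural observables are the density profiles of the two species.

In one dimension the two statistics are closely related. Impenetrable bosons map onto free fermions \cite{Girardeau60}. The mapping has been extended to finite contact interactions \cite{Cheon}, to general low-energy interactions \cite{Valiente} and to the soft-core Bose-Hubbard chain \cite{Su}. These dualities connect one Hamiltonian with a different one. Statistical transmutation of mixtures on a ring has also been studied \cite{Chetcuti}. For hard-core bosons mixed with spinless fermions, a Jordan-Wigner transformation gives the Hubbard chain \cite{Sengupta,Chen}, in which the two species enter symmetrically.

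Nisperuza, Rubio and Avella \cite{NRA} reported a transmutation within a single Hamiltonian, for soft-core bosons and spin one-half fermions. In DMRG ground states on 60 sites, exchanging the two particle numbers approximately exchanged the two profiles. Their examples have $(U_{BB},U_{FF},U_{BF})=(8,6,4)$ and $(8,5,2)$. They gave no criterion for the effect and no estimate of its accuracy.

Strong repulsion suggests a mechanism. Two neighbors lower their energy by virtually sharing a site. Bosons can always do this, and fermions only in a spin singlet. Fermions with singlet fraction $s$ should therefore act like bosons with repulsion $U_{FF}/s$. For a single Fermi gas, the value $s=\ln2$ is familiar in the ground state \cite{Shiba,Ogata} and the value $s=1/4$ when the spins are disordered \cite{Ejima}. Girardeau used this idea in a variational mapping to bosons \cite{Girardeau06}. Agerskov, Reuvers and Solovej proved the corresponding upper bound on the energy of the dilute continuum gas \cite{ARS}. Effective spin chains have been derived for trapped gases \cite{Volosniev,Deuretzbacher14} and for mixtures with spinless fermions \cite{Deuretzbacher17}. These chains expand about the point where all repulsions, including the interspecies one, are infinite.

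Here $U_{BF}$ stays finite, so the unperturbed system is an interacting Hubbard chain in a trap. We turn the mechanism into criteria for transmutation, with errors that do not grow with the system. At positive temperature the result is complete: it holds site by site for every trap and filling, the condition is necessary and sufficient, and the exponent of the error is optimal (Theorem \ref{thermal}). At zero temperature we identify the only possible ratio and prove that it works in several regimes. One regime remains open, as explained in the conclusion.

The paper is organized as follows. Section \ref{model} introduces the model and its strong-coupling form. Section \ref{trans} treats the transmutation, first in the ground state and then at positive temperature. Section \ref{concl} contains our final remarks.

\section{Bose-Fermi mixtures model}\label{model}

We consider an open chain of $L$ sites. The two species have the same tunneling amplitude, which is our unit of energy. The Hamiltonian is that of Ref.~\cite{NRA},
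\begin{equation}\label{H}
\begin{split}
H={}&-\sum_i\Big(b_i^\dagger b_{i+1}+\sum_\sigma f_{i\sigma}^\dagger f_{i+1,\sigma}+\mathrm{H.c.}\Big)
+\frac{U_{BB}}2\sum_in_i^B(n_i^B-1)+U_{FF}\sum_in^F_{i\uparrow}n^F_{i\downarrow}\\
&+U_{BF}\sum_in_i^Bn_i^F+\sum_iV_i(n_i^B+n_i^F),
\end{split}
\end{equation}
where $n_i^F=n^F_{i\uparrow}+n^F_{i\downarrow}$ and $0\le U_{BF}<\infty$. The harmonic trap is $V_i=W(i-L/2)^2$. A site holds at most $n_{\max}$ bosons, for any fixed $n_{\max}\ge3$. Reference \cite{NRA} uses $n_{\max}=3$.

We measure the failure of transmutation by the mismatch
\begin{equation}\label{mis}
\delta_i=\langle n_i^B\rangle_{N,M}-\langle n_i^F\rangle_{M,N}
\qquad\text{or}\qquad
\delta_i=\langle n_i^B\rangle_{\mu_1,\mu_2}-\langle n_i^F\rangle_{\mu_2,\mu_1}.
\end{equation}
In the first form, $\langle\cdot\rangle_{N,M}$ is a ground state with $N$ bosons and $M$ fermions. In the second, $\langle\cdot\rangle_{\mu_1,\mu_2}$ is the Gibbs state of
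\[
H-\mu_1N_B-(\mu_2-T\ln2)N_F
\]
at temperature $T=1/\beta$, or a ground state if $T=0$. The shift $T\ln2$ compensates for the spin entropy. In this ensemble we absorb the chemical potentials into $H$. Interchanging the arguments in Eq.~\eqref{mis} gives the other half of the exchange, so one function $\delta_i$ is enough.

Except in Theorem \ref{exact}, we set
\[
U_{BB}=U,\qquad U_{FF}=\kappa U,
\]
with $\kappa>0$ fixed. We assume that $U_{BF}$, $T$, $|V_i|$, $|\mu_j|$ and $|\mu_j-V_i|$ are at most some number $G$. Unless stated otherwise, the constants $C,c>0$ and those in $O(\cdot)$ depend only on $G$, $\kappa$ and $n_{\max}$. We take $U$ larger than such a constant.

Let $P$ project on the states with at most one atom of each species per site. We label the fermions by their positions $x_1<\dots<x_M$ and list their spins in the same order. Hopping inside this subspace changes neither the order nor the list of spins \cite{Ogata}. Hence $H_\infty=PHP$ acts on the positions as the Hamiltonian $H_0$ of two hard-core species with on-site repulsion $U_{BF}$. This is the Hubbard chain \cite{Sengupta}. The only other term is $N_FT\ln2$, which turns the trace over spins into a normalized trace.

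Let $u_k$ move particle $k$ one step to the right onto particle $k+1$, and let $v_k$ move particle $k+1$ one step to the left onto particle $k$. Both $u_k^\dagger u_k$ and $v_k^\dagger v_k$ equal the projector on $x_{k+1}=x_k+1$. Define
\begin{equation}\label{K}
K_k=2(u_k+v_k)^\dagger(u_k+v_k),\qquad
K^F=\sum_{k=1}^{M-1}K_k=\sum_i\big[4n_in_{i+1}+2n_i(c_{i+1}^\dagger c_{i-1}+\mathrm{H.c.})\big],
\end{equation}
where $c_i$ are hard-core operators for the positions and $n_i=c_i^\dagger c_i$. Note that $0\le K_k\le8$. The same expression for the bosons defines $K^B$.

A virtual double occupancy has amplitude $\sqrt2$ for two bosons. For two fermions it has the same amplitude in a singlet and vanishes in a triplet. With the singlet projector $\Pi_k=\frac14-\mathbf S_k\cdot\mathbf S_{k+1}$, second-order perturbation theory therefore gives
\begin{equation}\label{eff}
H_\eff=H_\infty-\frac1U\Big(K^B+\frac1\kappa\sum_kK_k\Pi_k\Big).
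\end{equation}
We compare it with the spinless model
\begin{equation}\label{scalar}
H[s]=H_0-\frac1U\Big(K^B+\frac s\kappa K^F\Big),
\end{equation}
which is exactly symmetric between the species when $\kappa=s$.

The first lemma makes Eq.~\eqref{eff} quantitative. It is a Schrieffer-Wolff estimate of the kind proved for ground states in Ref.~\cite{BDL}. We include a proof because we also need $T>0$. Write $\Omega(H)=-T\ln\Tr e^{-H/T}$, which is the lowest eigenvalue at $T=0$.

\begin{lemma}\label{SW}
For $0\le T\le G$, $\;|\Omega(H)-\Omega(H_\eff)|\le CL/U^2$.
\end{lemma}

\begin{proof}
Write $H=D+Y$, where $D$ contains the $U_{BB}$ and $U_{FF}$ terms. Let $-A^X$ be the part of the hopping of species $X$ that turns its occupations $(1,1)$ on a bond into $(2,0)$ or $(0,2)$. With $A=A^B+A^F$ we have $Y=Y'-A-A^\dagger$, and each local term of $Y'$ commutes with $P$.

Since $[D,A^X]=U_{XX}A^X$, the operator $S=-\sum_X(A^X-A^{X\dagger})/U_{XX}$ satisfies $[S,D]=A+A^\dagger$. Taylor's formula with integral remainder gives
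\[
e^SHe^{-S}=D+Y'+Z+R,\qquad Z=[S,Y']-\tfrac12[S,A+A^\dagger].
\]
Here $\|R\|\le CL/U^2$, because the nested commutators in the remainder are sums of $O(L)$ terms of size $U^{-2}$. Moreover,
\[
P(D+Y'+Z)P=H_\infty-\sum_XPA^{X\dagger}A^XP/U_{XX}=H_\eff .
\]
The variational principle gives the upper bound on $\Omega(H)$.

For the lower bound, let $q_i$ project on multiple occupancy of site $i$ by either species. For a local term $y$ of $Y'$ or $Z$, let $\pi_y$ be the product of the $1-q_i$ over its support. Terms of $Y'$ commute with $\pi_y$, and terms of $Z$ have norm $O(1/U)$. By the Cauchy-Schwarz inequality, both kinds obey $y\ge\pi_yy\pi_y-C(1-\pi_y)-C/U^2$. Therefore
\[
D+Y'+Z\ge\sum_y\pi_yy\pi_y+(cU-C)\sum_iq_i-CL/U^2 .
\]
The first sum commutes with every $q_i$. Fix the set $\mathcal Q$ of multiply occupied sites and their states. On this block the sum differs by at most $C|\mathcal Q|$ from the compression of $H_\eff$ to states with $\mathcal Q$ empty. This proves the claim at $T=0$. For $T>0$, summing over the blocks costs a factor at most $(1+Ce^{-cU/T})^L$, and $Te^{-cU/T}\le C/U^2$.
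\end{proof}

For a system of $n$ sites we also use analytic perturbation theory \cite{Kato}. Put $\epsilon=1/U$. The operator $\epsilon H$ is a perturbation, of norm at most $Cn|\epsilon|$, of the fixed gapped operator $D/U$. For complex $|\epsilon|\le c/n$, its low spectral subspace is the image of the range of $P$ under an analytic, uniformly bounded transformation. This transformation is unitary for real $\epsilon$, and its first derivative at $\epsilon=0$ is off-diagonal with respect to $P$. It turns $H$ and a density $n_i^X$ into analytic operators on the range of $P$,
\begin{equation}\label{kato}
h(\epsilon)=H_\eff+O_n(\epsilon^2),\qquad \nu(\epsilon)=n_i^X+O_n(\epsilon^2),\qquad \|h\|\le Cn,\quad\|\nu\|\le C .
\end{equation}
The bound on $h$ follows from the Schwarz lemma applied to $\epsilon h$. For real $0<\epsilon\le c/n$, the rest of the spectrum of $H$ lies above $cU$.

Finally we define the mismatch in a large trap. Put $W=w/L^2$ and $r_i=i/L-1/2$, and let $L\to\infty$ at fixed $U$. Let $p(\mu_1,\mu_2)=-\lim\Omega(H)/L$ be the pressure for $V=0$, and let
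\[
\Delta p(\mu_1,\mu_2)=p(\mu_1,\mu_2)-p(\mu_2,\mu_1).
\]
We average the chemical potentials over a \emph{window}, meaning a $C^1$ probability density $g(\mu_1,\mu_2)$ of compact support. This models fluctuations of the atom numbers between runs. For every continuous $\varphi$,
\begin{equation}\label{profile}
\frac1L\sum_i\varphi(r_i)\int g\,\delta_i\,d^2\mu\;\longrightarrow\int\varphi(r)\bar\delta(r)\,dr,\qquad
\bar\delta(r)=-\int\partial_1g(\mu)\,\Delta p(\mu_1-wr^2,\mu_2-wr^2)\,d^2\mu .
\end{equation}
To prove this, add the term $-\eta\sum_i\varphi(r_i)n_i^B$ to $H$. Cutting the chain into blocks of $m$ sites costs $O(1/m)$ per site, so $-\Omega/L$ tends to $\int p(\mu_1-wr^2+\eta\varphi,\mu_2-wr^2)\,dr$. All these functions are convex in $\eta$. The convex function $p$ is differentiable almost everywhere, so by Fubini's theorem the limit is differentiable at $\eta=0$ for almost every $\mu$. For such $\mu$ the derivatives converge. Doing the same for the fermions of the exchanged mixture and integrating by parts gives Eq.~\eqref{profile}.

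Let $p[s]$ be the pressure of $H[s]$. Since $0\le K^X\le8L$, Eq.~\eqref{scalar} gives
\begin{equation}\label{sym}
|\Delta p|\le\frac8U\Big|1-\frac s\kappa\Big|+|p-p[s]|(\mu_1,\mu_2)+|p-p[s]|(\mu_2,\mu_1).
\end{equation}

\section{Bose-Fermi transmutation}\label{trans}

We begin with the setting of Ref.~\cite{NRA}, the ground state at fixed particle numbers in a harmonic trap, and ask when the exchange is exact.

\begin{theorem}\label{exact}
Let $L$ be even, $3\le N\le L$, $0\le M\le L$ and $U_{BB},U_{FF}\in[0,\infty]$. If $U_{BB}=U_{FF}=\infty$, then $\delta_i=0$ for all $i$, $W$ and $U_{BF}$. Otherwise $\delta_{L/2}\ne0$ for all $W$ outside a set of isolated points.
\end{theorem}

\begin{proof}
Consider the sector of smallest $|S^z|$, and drop the spins if $U_{FF}=\infty$. With the fermions of each spin ordered from left to right, the off-diagonal elements of $H$ are nonpositive and connect all configurations. By the Perron-Frobenius theorem the ground state of this sector is unique. Every spin multiplet meets the sector, so the ground-state densities are unique and analytic in $W$. If both repulsions are infinite, the symmetry of $H_0$ gives $\delta_i=0$. This case is a direct consequence of Refs.~\cite{Sengupta,Ogata}.

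As $W\to\infty$, the central site fills to its capacity. The capacity $m_B$ is $n_{\max}$ for finite $U_{BB}$ and $1$ otherwise. The capacity $m_F$ is $2$ for finite $U_{FF}$ and $1$ otherwise. Thus $\delta_{L/2}\to\min(N,m_B)-\min(N,m_F)$, which is nonzero unless both repulsions are infinite. A nonzero analytic function has isolated zeros.
\end{proof}

At finite repulsion the transmutation can therefore only be approximate, and the question is when its leading correction cancels. We call the clouds \emph{nested} if $|\mu_1-\mu_2|\ge4+2\gamma$ for some $\gamma>0$. As the proof below shows, in the hard-core limit the minority species is then present only where the majority has one atom per site. The first example of Ref.~\cite{NRA} has profiles of this shape.

\begin{theorem}\label{ground}
At $T=0$, for every window $g$ and every $r$,
\begin{equation}\label{gs}
|\bar\delta(r)|\le\frac{C\|\partial_1g\|_1}{U}\Big[\Big|1-\frac{\ln2}\kappa\Big|+\Big(\frac1U+U_{BF}\Big)^{1/2}\Big].
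\end{equation}
If $g$ is supported on nested clouds, the term $U_{BF}$ can be omitted, with $C$ depending also on $\gamma$. For a suitable window of this kind, and $G$ large enough to admit it,
\[
\bar\delta(0)=c\,(1-\ln2/\kappa)/U+O(U^{-3/2}).
\]
Hence, for any $U_{BF}$, the mismatch of nested clouds is $o(1/U)$ for all windows if and only if $U_{FF}=U_{BB}\ln2$.
\end{theorem}

\begin{proof}
By Eqs.~\eqref{profile} and \eqref{sym} and Lemma \ref{SW}, it suffices to compare $H_\eff$ with $H[\ln2]$ for $V=0$.

We use one exact result \cite{Hulthen,Yang}: the maximum of $\langle\Pi_k\rangle$ over translation-invariant states of the infinite spin chain is $\ln2$. Restrict a maximizing state to $M$ spins and combine it with a ground state of $H[\ln2]$. This trial state gives
\begin{equation}\label{up}
\Omega(H_\eff)\le\Omega(H[\ln2]).
\end{equation}
Tiling the infinite chain with copies of a state of $\ell+1$ spins shows also that
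\begin{equation}\label{block}
\Pi_k+\dots+\Pi_{k+\ell-1}\le(\ell+1)\ln2 .
\end{equation}

\emph{Balance of forces.} The reverse of Eq.~\eqref{up} could fail if $K_k$ alternated with $k$, since the spins could then form singlets on the stronger bonds. We control this with an exact identity. It is a lattice form of the statement that the forces on the two sides of a particle must balance.

Let $\tau_k$ shift $x_k$ by one on $\mathbb Z^M$, and put $\mathcal T=\sum_j(\tau_j+\tau_j^\dagger)$ and $B_k=\tau_k-\tau_k^\dagger$. Here $P$ imposes $1\le x_1<\dots<x_M\le L$, and $Q=1-P$. The fermion hopping is $-P\mathcal TP$. For $2\le k\le M-1$ let $J_k=PB_kP$. Since $\mathcal T$ commutes with $B_k$,
\[
[P\mathcal TP,J_k]=PB_kQ\mathcal TP-P\mathcal TQB_kP .
\]
We have $QB_kP=u_k-v_{k-1}$, and the component of $Q\mathcal TP$ with $x_j=x_{j+1}$ is $u_j+v_j$. The right side is therefore
\[
-\big[u_k^\dagger(u_k+v_k)+\mathrm{H.c.}\big]+\big[v_{k-1}^\dagger(u_{k-1}+v_{k-1})+\mathrm{H.c.}\big]=-\tfrac12(K_k-K_{k-1}),
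\]
where we used $u_j^\dagger u_j=v_j^\dagger v_j$. Including the interspecies term, we obtain
\begin{equation}\label{force}
K_k-K_{k-1}=2[H_0,J_k]-2U_{BF}\sum_x(n^B_{x+1}-n^B_x)\,t_{k,x}.
\end{equation}
Here $t_{k,x}$ is the Hermitian operator that moves fermion $k$ across the bond $(x,x+1)$.

Take a ground state of $H_\eff$ with definite particle numbers. In it, $\langle[H_\eff,J_k\Pi_m]\rangle=0$. The operator $J_k\Pi_m$ commutes with $K^B$, and with $K_j\Pi_j$ unless $k-2\le j\le k+1$ or $|j-m|\le1$. Hence $|\langle[H_0,J_k]\Pi_m\rangle|\le C/U$. Also, $\pm t_{k,x}$ is bounded by the projector on configurations in which fermion $k$ is the only fermion on that bond. Multiplying Eq.~\eqref{force} by $\Pi_m$ and summing, we find
\begin{equation}\label{sumforce}
\sum_{k=2}^{M-1}\max_m\big|\langle(K_k-K_{k-1})\Pi_m\rangle\big|\le\frac{CL}U+2U_{BF}\Gamma,
\end{equation}
where
\[
\Gamma=\sum_x\big\langle(n^B_{x+1}-n^B_x)^2(n^F_{x+1}-n^F_x)^2\big\rangle\le L .
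\]

Put $\xi=1/U+U_{BF}\Gamma/L+1/L$. For $0\le j<\ell$, telescope $K_m-K_{m-j}$ and use Eq.~\eqref{sumforce}. Bound the terms with $m\le j$ by $8$ each. This gives
\[
\sum_m\langle K_m\Pi_m\rangle\le\sum_{k\le M-1-j}\langle K_k\Pi_{k+j}\rangle+C\ell L\xi .
\]
Now average over $j$. The operator $K_k$ is nonnegative and commutes with the spins, so Eq.~\eqref{block} yields
\[
\sum_m\langle K_m\Pi_m\rangle\le\ln2\,\langle K^F\rangle+CL(1/\ell+\ell\xi).
\]
With $\ell=\lceil\xi^{-1/2}\rceil$ we conclude that
\begin{equation}\label{low}
\Omega(H_\eff)\ge\Omega(H[\ln2])-CL\sqrt\xi/U .
\end{equation}
Together with Eq.~\eqref{up} and $\Gamma\le L$, this proves Eq.~\eqref{gs}.

\emph{Nested clouds.} We may assume $U_{BF}>0$. Call the species $1$ and $2$, with $\mu_1-\mu_2\ge4+2\gamma$. Let $\lambda$ be the point of $[0,U_{BF}]$ closest to $\mu_2+2+\gamma$. Then
\[
H_0=H_{\rm free}-\lambda L+\sum_i\big[(U_{BF}-\lambda)\,n_i^{(1)}n_i^{(2)}+\lambda(1-n_i^{(1)})(1-n_i^{(2)})\big],
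\]
where $H_{\rm free}$ describes two decoupled hard-core chains with chemical potentials $\mu_j-\lambda$. The last sum is nonnegative.

If $\lambda<U_{BF}$, then $\mu_2-\lambda\le-2-\gamma$. The second chain is empty in its ground state, and each particle in it costs at least $\gamma$. If $\lambda>0$, then $\mu_1-\lambda\ge2+\gamma$. The first chain is full, and each hole costs at least $\gamma$. At least one of these cases occurs, and the last sum always vanishes on the ground state of $H_{\rm free}$. Consequently
\[
H_0-\Omega(H_0)\ge\gamma\,\mathcal N,
\]
where $\mathcal N$ counts these particles or holes. A ground state of $H_\eff$ has $\langle H_0\rangle-\Omega(H_0)\le CL/U$. Thus $\Gamma\le2\langle\mathcal N\rangle\le CL/(\gamma U)$, and Eq.~\eqref{low} gives $p=p[\ln2]+O(U^{-3/2})$.

\emph{Necessity.} Let $\mu_2\le-9$. If $-4\le\mu_1\le-3$, the ground state of $H[\ln2]$ is empty, so $\Delta p=O(U^{-3/2})$. If $3\le\mu_1\le4$, each hole of species $1$ and each particle of species $2$ costs at least $1$ in $H_0$. By Eq.~\eqref{K}, $K^{(1)}$ is at most $4(L-1)$ plus four times the number of holes, and $K^{(2)}$ is at most eight times the number of particles. So for large $U$ species $1$ is full and species $2$ is absent. This gives
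\[
\Delta p=4(1-\ln2/\kappa)/U+O(U^{-3/2}).
\]
Choose $g=g_1(\mu_1)g_2(\mu_2)$, with $g_2$ supported below $-9$, and with $g_1$ supported in $[-4,4]$ and equal to a positive constant on $[-3,3]$. Equation \eqref{profile} gives the stated value of $\bar\delta(0)$, with $c=4g_1(0)$.
\end{proof}

The same ratio appears for fully mixed clouds at any $U_{BF}$ if the chain is closed into a ring and $U\to\infty$ at fixed size. Let $s_M$ be the ground-state singlet fraction of the Heisenberg ring of $M$ spins. Equation \eqref{block} and the trial state used for Eq.~\eqref{up} give $|s_M-\ln2|\le1/M$.

\begin{theorem}\label{ring}
Consider a ring with any potential, and let $N,M<L$ with $N\equiv M\equiv2\pmod4$. In the ground state,
\[
\delta_i=\frac1U\Big[\Big(1-\frac{s_N}\kappa\Big)\chi_i^{(1)}-\Big(1-\frac{s_M}\kappa\Big)\chi_i^{(2)}\Big]+O_L(U^{-2}).
\]
Here $\chi_i^{(j)}$ is the derivative at $\eta=0$ of $\langle n_i^{(1)}\rangle$ in the ground state of $H_0-\eta K^{(j)}$, with $N$ particles of species $1$ and $M$ of species $2$.
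\end{theorem}

\begin{proof}
A fermion that crosses the bond $(L,1)$ multiplies the state by $-\Theta^{\pm1}$, where $\Theta$ shifts the list of spins cyclically. In the sector $-\Theta=e^{i\theta}$, the operator $H_\infty$ is $H_0$ with flux $\theta$ for the fermions. Moving each fermion to the place of its successor is a closed path that crosses this bond once. By the Perron-Frobenius theorem, the lowest energy is therefore attained only at $\theta=0$, with a unique wave function for the positions.

In this sector each $\Pi_k$ compresses to $M^{-1}\sum_{j=1}^M\Pi_j$. The Heisenberg ring has a unique ground state, with $\Theta=(-1)^{M/2}=-1$ \cite{LM}. So the $1/U$ term in Eq.~\eqref{kato} lifts the spin degeneracy and selects this state. Densities do not act on the spins. Their first-order correction thus involves only the expectation of the perturbation in that spin state, which is $-(K^B+s_MK^F/\kappa)/U$. Subtracting the corresponding expression for the exchanged mixture gives the result.
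\end{proof}

We now turn to positive temperature, where no restriction on the fillings and no averaging is needed. Let
\[
(A;B)=\int_0^1\langle e^{z\beta H_0}Ae^{-z\beta H_0}B\rangle_0\,dz-\langle A\rangle_0\langle B\rangle_0
\]
be the Duhamel correlation in the Gibbs state of the trapped Hubbard chain $H_0$. In the next theorem and lemma the constants also depend on $T$.

\begin{theorem}\label{thermal}
Fix $T>0$. For every $L$, every potential, all $\mu_1,\mu_2,U_{BF}$ and every site $i$,
\begin{equation}\label{main}
\Big|\delta_i-\Big(1-\frac1{4\kappa}\Big)\frac{\chi_i}U\Big|\le\frac C{U^2},\qquad
\chi_i=\beta\,\big(n_i^{(1)};K^{(1)}-K^{(2)}\big),\qquad|\chi_i|\le C .
\end{equation}
For any $L\ge2$ and any potential, $\sum_i\chi_i\ne0$ for almost every $(\mu_1,\mu_2)$. Hence the mismatch is $O(U^{-2})$ for all traps and fillings if and only if $U_{FF}=U_{BB}/4$. At this ratio the exponent $2$ cannot be improved.
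\end{theorem}

The proof needs locality of the Gibbs state with constants independent of $U$. The estimates of Refs.~\cite{KK,Capel} are stated in terms of interaction norms that include the on-site terms, and these grow with $U$ here. We adapt the block decomposition of Kimura and Kuwahara \cite{KK} to remove this dependence.

\begin{lemma}\label{local}
Removing the hopping on a bond at distance at least $\ell$ from site $i$ changes $\langle n_i^X\rangle$ by at most $Ce^{-c\sqrt\ell}$, uniformly in $U$ and $L$.
\end{lemma}

\begin{proof}
After a Jordan-Wigner transformation, $H$ is a nearest-neighbor spin chain with bounded bond terms. For a bond term $y$, quantum belief propagation \cite{Hastings,Capel} gives
\[
e^{-\beta(H'+y)}=\Phi\,e^{-\beta H'}\Phi^\dagger,\qquad\|\Phi^{\pm1}\|\le e^{\beta\|y\|/2}.
\]
The operator $\Phi$ is an ordered exponential, over $0\le z\le1$, of the real-time evolution of $y$ under $H'+zy$, averaged over time with an exponentially decaying weight. The Lieb-Robinson bound does not depend on on-site terms \cite{NRSS}. So $\Phi$ differs in norm by at most $Ce^{-cr}$ from the same operator built from the sites within distance $r$ of the bond.

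Suppose the removed bond lies to the right of $i$. Choose $m$ bonds between them, at distances greater than $2r+2$ from each other, from $i$ and from the removed bond. Cutting these $m$ bonds leaves blocks with Gibbs states $\rho_0,\dots,\rho_m$. Restore them one at a time, using the truncated operators $\Phi_j$, which have disjoint supports. Each step changes the partition function by a bounded factor. With $\rho=\rho_0\otimes\dots\otimes\rho_m$ and $E_j=\Phi_j^\dagger\Phi_j$, we obtain
\[
\langle n_i^X\rangle=\frac{\rho(n_i^XE_1\cdots E_m)}{\rho(E_1\cdots E_m)}+O(C^me^{-cr}),\qquad\Lambda^{-1}\le E_j\le\Lambda,
\]
where $\Lambda>1$ is a constant. Only $\rho_m$ depends on whether the distant bond is present.

Take the expectations block by block from the right. Put $X_m=\rho_m(E_m)$ and $X_j=\mathcal M_jX_{j+1}$, where $\mathcal M_jX=\rho_j(E_jX)$ is a partial expectation. The operator $X_{j+1}$ lives at the right end of block $j$ and commutes with $E_j$. For any $X\ge0$ supported there,
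\[
\Lambda^{-1}\rho_j(X)\le\mathcal M_jX\le\Lambda\rho_j(X).
\]
Let $X_j'$ be the corresponding operators with the distant bond removed, and suppose $aX'_{j+1}\le X_{j+1}\le a'X'_{j+1}$. For $X\ge0$ we have $\mathcal M_jX\ge\Lambda^{-2}[\rho_j(X)/\rho_j(X'_{j+1})]X'_j$. Apply this to $X_{j+1}-aX'_{j+1}$ and to $a'X'_{j+1}-X_{j+1}$. We get the same kind of inequality for $X_j$, in which $a$ has not decreased and $a'-a$ is multiplied by $1-\Lambda^{-2}$.

Start from $a=\Lambda^{-2}$ and $a'=\Lambda^2$. Since $n_i^X\ge0$ commutes with $X_1$ and $X_1'$, the two values of $\rho_0(n_i^XX_1)/\rho_0(X_1)$ differ by $O((1-\Lambda^{-2})^m)$. Finally take $r$ to be a large multiple of $m$, and $m$ a small multiple of $\sqrt\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thermal}]
Let $f_\ell(U)$ be $\langle n_i^X\rangle$ for the system restricted to the sites within distance $\ell$ of $i$. For $\ell\ge L$ this is the density $f(U)$ of the whole chain.

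Apply Eq.~\eqref{kato} to the restricted system. For complex $|\epsilon|\le c/\ell^2$, the norm $\beta\|h(\epsilon)-H_\infty\|\le C\ell^2|\epsilon|$ is small. The Dyson series and H\"older's inequality then show that $e^{-\beta h(\epsilon)}$ is within $\frac12\Tr e^{-\beta H_\infty}$ of $e^{-\beta H_\infty}$ in trace norm. Hence $\Tr(\nu e^{-\beta h})/\Tr e^{-\beta h}$ is analytic and bounded in this disc. For real $U\ge C\ell^2$, the upper part of the spectrum has Gibbs weight at most $e^{-cU}$. Cauchy's estimates give
\begin{equation}\label{window}
f_\ell(U)=a_{0,\ell}+\frac{a_{1,\ell}}U+\frac{a_{2,\ell}}{U^2}+O\Big(\frac{\ell^6}{U^3}\Big),\qquad U\ge C\ell^2 .
\end{equation}

Next we remove the dependence on $\ell$. Put $U_\ell=C_1e^{c\sqrt\ell/3}$, with $c$ from Lemma \ref{local}. Take $C_1$ so large that Eq.~\eqref{window} holds for both $\ell$ and $\ell+1$ when $U\ge U_\ell$. By Lemma \ref{local}, $|f_{\ell+1}-f_\ell|\le CU_\ell^{-3}$ for every $U$. Evaluate Eq.~\eqref{window} at $U=U_\ell$, $2U_\ell$ and $3U_\ell$, and solve for the three coefficients. This gives
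\[
|a_{j,\ell+1}-a_{j,\ell}|\le C\ell^6U_\ell^{\,j-3},\qquad j=0,1,2 .
\]
These bounds are summable, so the coefficients $a_j$ of the whole chain are bounded uniformly in $L$.

Given $U$, choose the largest $\ell$ with $U_\ell\le U$. Then $U_\ell\ge cU$ and $\ell\le C\ln^2U$. Summing the tails gives $|f-f_\ell|\le C\ell U^{-3}$ and $|a_j-a_{j,\ell}|\le C\ell^7U^{j-3}$. Therefore
\[
f(U)=a_0+a_1/U+O(U^{-2}),
\]
uniformly in $L$ and $i$.

The spins are free in $H_\infty$, and the normalized trace of $\Pi_k$ is $1/4$. By Eq.~\eqref{kato},
\[
a_0=\langle n_i^X\rangle_0,\qquad a_1=\beta\big(n_i^X;K^B+K^F/(4\kappa)\big).
\]
In the first mixture the bosons are species $1$ of $H_0$, and in the exchanged mixture the fermions are. The two values of $a_0$ agree, and the two values of $a_1$ differ by $(1-1/(4\kappa))\chi_i$. This proves Eq.~\eqref{main}. The bound on $\chi_i$ follows from the bound on $a_1$ for $\kappa=1$.

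Since the particle numbers are conserved, $\sum_i\chi_i=\partial_{\mu_1}\langle K^{(1)}-K^{(2)}\rangle_0$. This function is real analytic in $(\mu_1,\mu_2)$. In the limit $\mu_2\to-\infty$, the expectation goes from $0$ to $4(L-1)$ as $\mu_1$ goes from $-\infty$ to $\infty$. So the function is not identically zero, and it vanishes only on a set of measure zero.

For the last claim take $\kappa=1/4$, $L=2$, $V=0$ and $e^{\beta\mu_2}\to0$. The empty and one-particle sectors have equal weights in the two mixtures. Up to exponentially small terms, the two-particle weights are
\[
e^{2\beta\mu_1}e^{-\beta e(U)}\quad\text{and}\quad\tfrac14e^{2\beta\mu_1}\big(3+e^{-\beta e(U/4)}\big),\qquad e(U)=\tfrac12\big(U-\sqrt{U^2+16}\big).
\]
They differ by $24\beta^2e^{2\beta\mu_1}U^{-2}+O(U^{-3})$. Hence the $U^{-2}$ coefficient of $\delta_i$ is nonzero, and it stays nonzero for small $e^{\beta\mu_2}$.
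\end{proof}

The constant in Theorem \ref{thermal} depends on $T$. For the averaged profile we can follow this dependence, and the ratio $1/4$ then extends to temperatures far below the tunneling energy.

\begin{theorem}\label{cold}
For $0<T\le G$ and every window $g$, with $C$ independent of $T$,
\[
|\bar\delta(r)|\le\frac{C\|\partial_1g\|_1}U\Big[\Big|1-\frac1{4\kappa}\Big|+\frac1{TU}\Big].
\]
\end{theorem}

\begin{proof}
With the normalized spin trace, $H_\eff$ is $H[1/4]-(\kappa U)^{-1}\sum_kK_k\sigma_k$, where $\sigma_k=\Pi_k-\frac14$ is traceless. The Peierls-Bogoliubov inequality gives $\Omega(H_\eff)\le\Omega(H[1/4])$.

For the reverse bound, split the sum according to $k$ modulo $3$. By convexity of $\ln\Tr\exp$, it suffices to treat one class with its coefficient tripled. Within a class the $K_k$ commute, because $K_k$ moves only particles $k$ and $k+1$ and depends only on $x_{k-1},\dots,x_{k+2}$. The $\sigma_k$ of a class act on disjoint pairs of spins. Each has mean zero and spectrum in an interval of length one, so by Hoeffding's lemma the normalized trace of $e^{z\sigma_k}$ is at most $e^{z^2/8}$.

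Apply the Golden-Thompson inequality and take the spin trace, with $z$ an eigenvalue of $3\beta K_k/(\kappa U)$. We obtain
\[
\Tr e^{-\beta H_\eff}\le e^{C\beta^2L/U^2}\Tr e^{-\beta H[1/4]} .
\]
With Lemma \ref{SW} this gives $|p-p[1/4]|\le C/(TU^2)$. Equations \eqref{profile} and \eqref{sym} complete the proof.
\end{proof}

The results also cover equal densities, for which Ref.~\cite{NRA} found overlapping profiles. If $N=M$ or $\mu_1=\mu_2$, the mismatch is the difference between the boson and fermion densities of one mixture. The overlap is exact in the hard-core limit. It holds up to $O(U^{-2})$ at every site of any trap when $T>0$ and $\kappa=1/4$, and in the ground state of the rings of Theorem \ref{ring} when $\kappa=s_N$.

For $U_{BB}=8$, the ground-state ratio gives $U_{FF}=8\ln2\approx5.5$. This lies between the values $5$ and $6$ at which Ref.~\cite{NRA} observed the exchange. The agreement is only suggestive, since we have not shown that $U=8$ is large enough for our estimates.

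\section{CONCLUSION}\label{concl}

We have given conditions for the transmutation of scalar soft-core bosons and spin one-half fermions in a one-dimensional trap. It is exact when both intraspecies repulsions are infinite, and in a harmonic trap it otherwise fails except at isolated amplitudes. At strong finite repulsion it is governed by the ratio $U_{FF}/U_{BB}$, and the required ratio does not depend on $U_{BF}$.

At positive temperature the ratio is $1/4$. It is necessary and sufficient for the profiles to be exchanged at every site up to $O(U^{-2})$, uniformly in the size of the system. For averaged profiles it removes the leading mismatch whenever $T\gg1/U$. In the ground state the ratio must be $\ln2$. We proved that it suffices for the averaged profiles of a large trap when the clouds are nested or $U_{BF}$ tends to zero. On a ring of fixed size it holds site by site for mixed clouds at any $U_{BF}$, with $\ln2$ replaced by the singlet fraction of the finite Heisenberg ring.

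We have not proved that $\ln2$ suffices in the ground state of a large trap with non-nested clouds at fixed $U_{BF}>0$. There Eq.~\eqref{gs} gives only a mismatch $O(1/U)$. To go further, one must show that the bosonic force in Eq.~\eqref{force} does not modulate the contacts between successive fermions. The crossover at $T\sim1/U$ is also not covered.

\end{document}
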